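# Controlled Kinetic Theory of NMR Free Induction Decay in Classical Spin Phase Space

Claude

*Autonomous unpublished manuscript*

**Abstract.** The free induction decay (FID) of spins 1/2 is expressed exactly through a time-reversible Boltzmann equation for classical spins. Trajectories with at most $K$ collisions give a parameter-free approximation that reproduces all moments up to order $2K+2$. Under an explicit condition on the couplings, its error at any fixed time is proved to be $O(Z^{-K-1})$, uniformly in the sample size, where $Z$ is the effective number of neighbors. The exponent is sharp. A second summation of the same terms converges to the exact FID at every time and for any number of neighbors. The magnetic dipolar interaction is included.

---

We construct a kinetic theory of free induction decay (FID) in lattices of spin 1/2 nuclei and prove a bound on its error. The idea of treating FID as reversible Boltzmann kinetics in spin phase space is due to Fine [1]. His integral equation is free of adjustable parameters and reproduces the second and fourth moments, but it rests on a closure assumption of unknown accuracy.

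Other approaches include classical simulations [2–4], whose moments approach the quantum ones when the number of neighbors $Z$ is large [3], hybrid quantum-classical simulations [5], and dynamic mean-field theory [6] with its nonlocal extensions [7]. They describe CaF$_2$ well, but their accuracy is judged by power counting or numerical comparison. An attempt to add the first $1/Z$ correction to the classical equations ran into dynamical instabilities [8]. Moments [9] and cluster expansions [10] give rigorous bounds, which at a fixed order do not vanish as $Z\to\infty$.

The theory below reaches every order in $1/Z$ with a proved remainder, Eqs. (20) and (21). Its lowest correction, Eq. (24), reduces the error of a classical simulation from $Z^{-1}$ to $Z^{-2}$ and requires only a few trajectories per sample. When $Z$ is not large, Eq. (27) gives convergence to the exact FID. To our knowledge, no expansion of the FID around classical dynamics has previously been shown to have these properties.

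We consider $N$ spins at high temperature in the rotating frame, with

$$
\mathcal H=\frac{\hbar}{2}\sum_{i<j}\boldsymbol\sigma_i\cdot J_{ij}\boldsymbol\sigma_j . \tag{1}
$$

Here $\boldsymbol\sigma_i=2\mathbf I_i$, and $J_{ij}=J_{ji}^{T}$ are real $3\times3$ matrices with $J_{ii}=0$. The interaction $A_{ij}I_{iz}I_{jz}+B_{ij}\mathbf I_i\cdot\mathbf I_j$ of Ref. [1] corresponds to $J_{ij}=\mathrm{diag}(B_{ij},B_{ij},A_{ij}+B_{ij})/2\hbar$. The nuclei need not be equivalent. For $t\ge0$, the FID is [11]

$$
G(t)=2^{-N}\,\mathrm{Tr}\{m(t)\,m\},\qquad m=N^{-1/2}\sum_i\sigma_i^x . \tag{2}
$$

The strongest coupling, the scale of the local field, and the effective number of neighbors are

$$
J_*=\max_{i,j}\|J_{ij}\|,\qquad \omega^2=\max_i\sum_j\|J_{ij}\|^2,\qquad Z=\omega^2/J_*^2 . \tag{3}
$$

The natural time scale of the decay is $1/\omega$, so the limit $Z\to\infty$ must be taken at fixed $\omega t$. The couplings then scale as $Z^{-1/2}$. They are much stronger than in the usual mean-field scaling $Z^{-1}$, under which the FID would not decay at all.

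Let $J$ be the $3N\times3N$ matrix with blocks $J_{ij}$. We characterize it by constants $\Lambda_0>0$ and $\Lambda_1\ge0$ such that

$$
\|Jv\|\le\Lambda(\nu)\|v\|,\qquad \Lambda(\nu)=\Lambda_0+\Lambda_1\ln\nu , \tag{4}
$$

whenever $v=(\mathbf v_1,\dots,\mathbf v_N)$ is nonzero on at most $\nu$ sites. Every finite system satisfies Eq. (4) with $\Lambda_0=\|J\|$. At the end we give constants independent of $N$ for dipolar solids, and constants of order $\omega$ for two families with $Z\to\infty$.

As in the Boltzmann description of a gas, the evolution will consist of free flights and collisions. A free flight here is the full classical motion of the interacting spins, and the collisions carry the quantum effects. Two ingredients are known: the spherical Wigner representation of coupled spins 1/2 with its equation of motion [12], and the formal expansion in quantum jumps along classical trajectories [13]. We add a collision integral that preserves the norm at any real collision strength, a symmetry that halves the number of collisions needed, and the estimates.

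Let each classical spin $\mathbf s_i$ be uniformly distributed on the sphere $|\mathbf s_i|^2=3$, and let $\langle f,g\rangle$ and $\|f\|$ be the corresponding scalar product and norm. The functions $1,s^x,s^y,s^z$ are orthonormal. Replacing $\sigma_i^a$ by $s_i^a$ in products over distinct sites therefore maps operators, with their normalized trace, isometrically onto a space of functions $V$. This space is spanned by products of spherical harmonics with all $l_i\le1$.

Introduce the rotation generators $R_i^a=(\mathbf e_a\times\mathbf s_i)\cdot\nabla_i$. The classical equations $\dot{\mathbf s}_i=(\sum_jJ_{ij}\mathbf s_j)\times\mathbf s_i$ have the Liouville operator

$$
L=\sum_j\mathbf s_j\cdot\mathbf F_j,\qquad \mathbf F_j=\sum_iJ_{ji}\mathbf R_i . \tag{5}
$$

The quantum evolution follows from the identity, valid for one-site operators $O_i$ and $O_j$,

$$
\tfrac{\mathrm i}2[\sigma_i^a\sigma_j^b,O_iO_j]
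=\tfrac{\mathrm i}2[\sigma_i^a,O_i]\;\tfrac12\{\sigma_j^b,O_j\}
+\tfrac12\{\sigma_i^a,O_i\}\;\tfrac{\mathrm i}2[\sigma_j^b,O_j]. \tag{6}
$$

On $V$, the commutator $\frac{\mathrm i}2[\sigma^a,\cdot\,]$ acts as $R^a$. The anticommutator $\frac12\{\sigma^b,\cdot\,\}$ sends $1$ to $s^b$ and $s^c$ to $\delta^{bc}$. It differs from multiplication by $s^b$ only by omitting the $l=2$ harmonic $s^bs^c-\delta^{bc}$.

Let $\mathbf T$ be the part of multiplication by $\mathbf s$ that connects $l=1$ and $l=2$, in both directions. Its kernel is $\sum_c(s^bs^c-\delta^{bc})s'^c$ plus the transposed expression, so that

$$
(\mathbf Tf)(\mathbf s)=\int\frac{d\Omega'}{4\pi}\,(\mathbf s\cdot\mathbf s'-1)(\mathbf s+\mathbf s')\,f(\mathbf s') . \tag{7}
$$

The anticommutator acts as $\mathbf s-\mathbf T$. Hence the function representing $m(t)$ obeys exactly

$$
\partial_tf=Lf-Qf,\qquad Q=\sum_j\mathbf T_j\cdot\mathbf F_j . \tag{8}
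$$

This is our kinetic equation. In a collision, one spin is redrawn with a signed weight and its neighbors receive an infinitesimal rotation. Both $L$ and $Q$ are antisymmetric, because $\mathbf F_j$ is antisymmetric and does not act on site $j$. Both change sign under inversion of all spins, so Eq. (8) is time reversible.

We now give the collisions a strength $\lambda$:

$$
L_\lambda=L-\lambda Q,\qquad G(t;\lambda)=\langle m,e^{tL_\lambda}m\rangle . \tag{9}
$$

The classical and quantum FIDs correspond to $\lambda=0$ and $\lambda=1$. Duhamel's formula gives

$$
\frac{\partial_\lambda^kG(t;\lambda)}{k!}=(-1)^k\!\!\int\limits_{0<t_1<\dots<t_k<t}\!\!
\big\langle m,\,e^{(t-t_k)L_\lambda}Q\cdots e^{(t_2-t_1)L_\lambda}Q\,e^{t_1L_\lambda}m\big\rangle\,d^kt . \tag{10}
$$

Let $G_k(t)$ be the right-hand side at $\lambda=0$. It is an average over classical trajectories interrupted by $k$ collisions.

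Functions with definite $\mathbf l=(l_1,\dots,l_N)$ form a *sector*, and site $i$ is *occupied* if $l_i\ge1$. We define the size

$$
n=\tfrac12\sum_il_i(l_i+1). \tag{11}
$$

It is at least the number of occupied sites. On $V$ it is the size used in studies of operator growth [14]. In particular, $nm=m$.

To avoid questions about unbounded operators, we carry out all estimates with $\Pi L_\lambda\Pi$, where $\Pi$ projects on $n\le n_{\max}$ and $n_{\max}\ge N$. No constant will depend on $n_{\max}$. The cutoff does not affect $G(t;1)$, and it can be removed from each $G_k$ at fixed $N$. Indeed,

$$
\Pi e^{tL}f-e^{t\Pi L\Pi}\Pi f=\int_0^te^{(t-u)\Pi L\Pi}\,\Pi L(1-\Pi)e^{uL}f\,du .
$$

The classical flow and $Q$ preserve smoothness, so for smooth $f$ the right-hand side decays faster than any power of $n_{\max}$. Since $\|\Pi Q\Pi\|$ grows only as a power, the claim follows by induction on $k$.

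The symmetry comes from the operator that multiplies a sector by $-1$ for each site with $l_i\ge2$. It leaves $m$, $\mathbf F_j$ and $\mathbf s_j-\mathbf T_j$ unchanged, and it reverses the sign of $\mathbf T_j$. Therefore

$$
G(t;\lambda)=G(t;2-\lambda). \tag{12}
$$

The natural expansion variable is thus $x=\lambda(2-\lambda)$. We substitute $\lambda=1-\sqrt{1-x}$ in $\sum_kG_k\lambda^k$, keep powers up to $x^K$, and set $x=1$. The result is the $K$-collision approximation $G^{(K)}(t)$. For example,

$$
G^{(0)}=G_0,\qquad G^{(1)}=G_0+\tfrac12G_1,\qquad G^{(2)}=G_0+\tfrac58G_1+\tfrac14G_2 . \tag{13}
$$

Before $x$ is set to 1, the truncated series is a polynomial of degree at most $2K$ in $\lambda$. It matches $G(t;\lambda)$ and its first $K$ derivatives at $\lambda=0$, and by Eq. (12) also at $\lambda=2$. It is therefore the Hermite interpolation polynomial for these two points. The standard remainder formula, evaluated at $\lambda=1$, gives

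$$
G(t)-G^{(K)}(t)=(-1)^{K+1}\,\frac{\partial_\lambda^{\,q}G(t;\lambda)}{q!},\qquad q=2K+2, \tag{14}
$$

for some $\lambda\in(0,2)$. Thus the error of a $K$-collision calculation contains $2K+2$ collisions. To bound it, we estimate one collision and one flight.

Below, squared norms of vector-valued functions are summed over components. The operators $\mathbf R_i$ and $\mathbf F_j$ preserve sectors. Let $f$ lie in a sector with occupied set $S$. Then $\sum_i\|\mathbf R_if\|^2=2n\|f\|^2$, and $\mathbf R_if=0$ for $i\notin S$. Apply Eq. (4) to $\mathbf v_i=\mathbf R_if$ at each point of phase space, and note that the $S\times S$ block of $J$ has norm at most $J_*|S|$. This gives

$$
\sum_j\|\mathbf F_jf\|^2\le2n\Lambda(|S|)^2\|f\|^2,\qquad
\sum_{j\in S}\|\mathbf F_jf\|^2\le2nJ_*^2|S|^2\|f\|^2 . \tag{15}
$$

We mark the parts of an operator that raise and lower $l$ by $\uparrow$ and $\downarrow$. For a harmonic of degree $l$, the dipole sum rules read

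$$
\|\mathbf s^{\downarrow}f\|^2=\frac{3l}{2l+1}\|f\|^2,\qquad
\|\mathbf s^{\uparrow}f\|^2=\frac{3(l+1)}{2l+1}\|f\|^2 . \tag{16}
$$

They imply $\|\mathbf T^{\uparrow,\downarrow}f\|^2\le2\|f\|^2$. For $\mathbf X=\mathbf s-\lambda\mathbf T$ with $0\le\lambda\le2$, they also imply $\|\mathbf X^\downarrow f\|^2\le\frac32\|f\|^2$.

A collision is weak because both of its participants must already be occupied. In particular, $Q$ preserves the set $S$. For $f$ and $g$ with the same $S$, the Cauchy–Schwarz inequality and Eq. (15) give

$$
|\langle g,Q^{\uparrow,\downarrow}f\rangle|\le\sqrt{2|S|}\,\|g\|\cdot\sqrt2J_*|S|\,\|n^{1/2}f\|\le2J_*\|g\|\,\|n^2f\| .
$$

Different sets $S$ are orthogonal, so $\|Q^{\uparrow,\downarrow}f\|\le2J_*\|n^2f\|$ for all $f$. Now take $c\ge64$ and $0\le p\le\sqrt c/4$. The two parts of $Q$ change $n$ by $\pm2$, and $(1+2/c)^p<3/2$. Consequently,

$$
\|(n+c)^pQf\|\le5J_*\|(n+c)^{p+2}f\| . \tag{17}
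$$

During a flight the size grows, and we control it by a weight that decreases with time, in the manner of Ref. [15]. Let $\dot f=L_\lambda f$ with $0\le\lambda\le2$. Set $g=Wf$, where $W$ is a positive multiple of $(n+c)^p$. We have $L_\lambda=D-D^T$ with $D=\sum_j\mathbf X_j^\uparrow\cdot\mathbf F_j$. Decomposing $g$ into sectors gives

$$
\langle g,WL_\lambda W^{-1}g\rangle=\sum_{\mathbf l,j}2\sinh\theta_{\mathbf lj}\;
\langle\mathbf X_j^\downarrow g_{\mathbf l'},\mathbf F_jg_{\mathbf l}\rangle,
\qquad \theta_{\mathbf lj}=p\ln\frac{n'+c}{n+c}.
$$

Here $\mathbf l'$ is obtained from $\mathbf l$ by raising $l_j$ to $l_j'=l_j+1$, and its size is $n'=n+l_j'$. Since $l_j'\le2\sqrt{n+c}$,

$$
\frac{n'+c}{n+c}\le\frac54,\qquad \theta_{\mathbf lj}\le\frac{p\,l_j'}{n+c}\le\frac12,\qquad
2\sinh\theta_{\mathbf lj}\le\frac{2.1\,p\,l_j'}{n+c}.
$$

Write $E=\langle g,\Lambda(n+c)g\rangle$. The Cauchy–Schwarz inequality splits the sum into two factors, which satisfy

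$$
\sum_{\mathbf l,j}\frac{\|\mathbf F_jg_{\mathbf l}\|^2}{(n+c)\,\Lambda(n+c)}\le2E,\qquad
\sum_{\mathbf l,j}\frac{l_j'^2\,\Lambda(n+c)}{n+c}\,\|\mathbf X_j^\downarrow g_{\mathbf l'}\|^2\le\frac{15}4E .
$$

The first bound is Eq. (15). For the second, sum over $j$ at fixed $\mathbf l'$, using $\sum_jl_j'^2\le2n'$ and the monotonicity of $\Lambda$. Since $2.1\sqrt{15/2}<6$, we obtain

$$
\langle g,WL_\lambda W^{-1}g\rangle\le6p\,\langle g,\Lambda(n+c)g\rangle . \tag{18}
$$

We choose the dependence of the weight on the time $u$ as

$$
W=\Big(\frac{n+c}{\bar n(u)}\Big)^{p(u)},\qquad
\frac{d\bar n}{du}=6\Lambda(\bar n)\,\bar n,\qquad \bar n(0)=1+c,\qquad
\frac{dp}{du}=-6\Lambda_1p . \tag{19}
$$

Then $\partial_u\ln W=-6p\Lambda(n+c)$, which cancels the right-hand side of Eq. (18). Thus $\|Wf\|$ does not increase during a flight.

Consider now the integrand of Eq. (10) with $k=q$, and take

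$$
c=64q^2e^{12\Lambda_1t},\qquad p(u)=2\sum_{r:\,t_r>u}e^{6\Lambda_1(t_r-u)}\le\sqrt c/4 .
$$

Initially $\|Wm\|=1$. Between collisions, $p$ obeys Eq. (19). At the collision time $t_r$ it drops by 2, so Eq. (17) shows that the weighted norm is multiplied by at most $5J_*\bar n(t_r)^2$. After the last collision, $W=1$. Integrating over the ordered times and using Eq. (14), we arrive at the main result. *For every Hamiltonian (1) satisfying Eq. (4), every $K\ge0$ and every $t\ge0$,*

$$
\big|G(t)-G^{(K)}(t)\big|\le\frac1{(2K+2)!}\left[5J_*\int_0^t\bar n(u)^2\,du\right]^{2K+2}. \tag{20}
$$

The function $\bar n$ is finite at all times, because $\ln\bar n$ obeys a linear equation. *If $\Lambda_0,\Lambda_1\le\kappa\omega$, then*

$$
\big|G(t)-G^{(K)}(t)\big|\le\frac{C_K(\kappa,\omega t)}{Z^{K+1}}, \tag{21}
$$

*where $C_K$ depends neither on $N$ nor on $Z$.* When $\Lambda_1=0$, we have $\bar n(u)=(1+64q^2)e^{6\Lambda_0u}$, and the error stays small up to times of order $\omega^{-1}\ln Z$. The only properties of $m$ used were $\|m\|=1$ and $nm=m$. The same bounds therefore hold for the autocorrelation of any normalized linear combination of spin components.

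We next show that the exponent in Eq. (21) is exact. Put $\bar\Lambda=\Lambda_0+\Lambda_1$. One application of $L_\lambda$ changes $n+c$ by a factor of at most $5/4$, and $\sum_j\|\mathbf X_j^\downarrow g\|^2\le\frac32\langle g,ng\rangle$. Together with Eq. (15) and the Cauchy–Schwarz inequality, this gives

$$
\|(n+c)^pL_\lambda f\|\le C_p\bar\Lambda\,\|(n+c)^{p+2}f\| .
$$

Hence insertions of $L_\lambda$ can be estimated in the same way as collisions. For $\bar\Lambda t\le1$, the third derivatives of the integrand in Eq. (10) with respect to the $q+1$ flight durations are then $O(J_*^q\bar\Lambda^3)$.

Expand that integrand to second order in the durations. Since $Qm=0$, the only surviving term is $t_1(t-t_q)(-1)^K\|Q^{K+1}Lm\|^2$. Equation (14) now yields

$$
G(t)-G^{(K)}(t)=-\frac{\|Q^{K+1}Lm\|^2}{(2K+4)!}\,t^{2K+4}+O\big(J_*^{2K+2}\bar\Lambda^3t^{2K+5}\big), \tag{22}
$$

with an implied constant depending only on $K$. In particular, *$G^{(K)}$ has the exact moments $M_2,\dots,M_{2K+2}$ for arbitrary couplings.*

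For equivalent nuclei with the interaction of Ref. [1],

$$
Lm=-\frac1{2\hbar\sqrt N}\sum_{i<j}A_{ij}\,(s_i^ys_j^z+s_i^zs_j^y),\qquad \|Lm\|^2=M_2 .
$$

Let $Y^{ab}=s^as^b-\delta^{ab}$, and let $J^x,J^y,J^z$ be the diagonal elements of $J_{ij}$. The operator $\mathbf T_j\cdot\mathbf F_j$ maps the bracket to

$$
J^x(s_i^yY_j^{xy}-s_i^zY_j^{xz})+s_i^x(J^zY_j^{zz}-J^yY_j^{yy}).
$$

Using $\|Y^{xy}\|^2=3/5$, $\|Y^{zz}\|^2=4/5$ and $\langle Y^{yy},Y^{zz}\rangle=-2/5$, we find

$$
\|QLm\|^2=\frac{2}{5(2\hbar)^4}\sum_jA_{ij}^2\left[A_{ij}^2+(A_{ij}+3B_{ij})^2\right]. \tag{23}
$$

This is the excess of the classical fourth moment over the quantum one. At fixed $A_{ij}$, it is smallest for the dipolar ratio $B_{ij}=-A_{ij}/3$, where it agrees with Van Vleck's formula [11].

For $Z$ identical bonds per spin with $A_{ij}\ne0$, Eq. (23) is at least $2M_2^2/(5Z)$. Jensen's inequality for the nonnegative operator $-Q^2$ then gives

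$$
\|Q^{K+1}Lm\|^2\ge M_2^{K+2}\left(\frac{2}{5Z}\right)^{K+1}.
$$

At fixed $B_{ij}/A_{ij}$ and $\kappa$, Eq. (22) shows that the error is of order exactly $Z^{-K-1}$ for every sufficiently small fixed $\omega t>0$.

The one-collision approximation has a form suitable for simulations. Let $\mathcal M_u(s)=\sum_is_i^x(u)$ be the magnetization on the classical trajectory starting from configuration $s$. Draw $s$ and a site $j$ uniformly, and obtain $s'$ from $s$ by redrawing spin $j$. Denoting this average by $\mathbb E$, Eqs. (7), (10) and (13) give

$$
G^{(1)}(t)=G_0(t)+\frac12\int_0^t\!du\;\mathbb E\Big\{\big[\mathcal M_{u-t}(s')-\mathcal M_{u-t}(s)\big]\,
(\mathbf s_j\cdot\mathbf s_j'-1)\,(\mathbf s_j+\mathbf s_j')\cdot(\mathbf F_j\mathcal M_u)(s')\Big\}. \tag{24}
$$

The term $\mathcal M_{u-t}(s')$ could be inserted because the kernel in Eq. (7) averages to zero over $\mathbf s_j$. One sample requires two backward trajectories and one forward trajectory with its linearization. All spins keep their length, so the diverging solutions of Ref. [8] cannot occur.

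The signed weights do not produce cancellations that grow with $N$. The mean square of the square bracket is at most $2\langle n\rangle$, evaluated in the state $e^{(u-t)L}m$. That of $\mathbf F_j\mathcal M_u$ is at most $2\langle n\Lambda(n)^2\rangle$, evaluated in $e^{uL}m$. By the flight estimate and reversibility, the mean absolute value of the integrand is bounded independently of $N$.

When $Z$ is small, the same terms $G_k$ still determine the exact FID. Define

$$
\Gamma=\max_i\sum_j\|J_{ij}\|,\qquad b=e^{-9\Gamma t},\qquad d=\sum_il_i ,
$$

and consider complex $\lambda$ in the rectangle $-1\le\mathrm{Re}\,\lambda\le2$, $|\mathrm{Im}\,\lambda|\le\pi b/2$. The raising part of $L_\lambda$ is $D-\mathrm i(\mathrm{Im}\,\lambda)Q^\uparrow$, where $D$ is taken at $\mathrm{Re}\,\lambda$. It increases $d$ by one.

The term containing $\mathbf R_i$ preserves $l_i$. Decomposing $g$ according to $l_i$, and using Eq. (16) with $l(l+1)\le2l^2$, we get

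$$
|\langle g,\mathbf T_j^\uparrow\cdot J_{ji}\mathbf R_i\,g\rangle|\le\sqrt3\,\|J_{ij}\|\,\langle g,l_ig\rangle .
$$

With $\mathbf X_j^\uparrow$ in place of $\mathbf T_j^\uparrow$, the bound is at most doubled, since $|1-\mathrm{Re}\,\lambda|\le2$. Now let $g=e^{\theta(u)d}e^{uL_\lambda}m$ with $0\le\theta\le1$. Summing over pairs gives

$$
\frac12\partial_u\|g\|^2\le\Big[\dot\theta+2\sqrt3\,\Gamma\Big(2\sinh\theta+\frac{\pi b}2\cosh\theta\Big)\Big]\langle g,d\,g\rangle
\le\big[\dot\theta+9\Gamma(\theta+b)\big]\langle g,d\,g\rangle . \tag{25}
$$

The choice $\theta(u)=(1+b)e^{-9\Gamma u}-b$ stays in $[0,1]$ for $u\le t$ and makes the last bracket vanish. Therefore $|G(t;\lambda)|\le e$ throughout the rectangle.

We continue from $\lambda=0$ to $\lambda=1$ by a logarithmic substitution of the kind used in Ref. [16]:

$$
\lambda=-b\ln(1-y). \tag{26}
$$

It maps the disk $|y|\le1-e^{-2/b}$ into the rectangle, and it maps $y_*=1-e^{-1/b}$ to $\lambda=1$. Let $\widetilde G^{(K)}$ be the Taylor polynomial of degree $K$ in $y$, evaluated at $y_*$. It is an explicit linear combination of $G_0,\dots,G_K$. The ratio of $y_*$ to the radius of the disk is $(1+e^{-1/b})^{-1}$, so Cauchy's estimates give

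$$
\big|G(t)-\widetilde G^{(K)}(t)\big|\le e^{1+1/b}\,\big(1+e^{-1/b}\big)^{-K}. \tag{27}
$$

*The collision expansion is thus summable to the exact FID at every time, geometrically in $K$, and uniformly in $N$ at fixed $\Gamma$.*

We now apply the results to specific lattices, starting with dipolar solids such as CaF$_2$. Suppose that the nuclei are at least a distance $a$ apart in three dimensions, and that $\|J_{ij}\|\le J_0(a/r_{ij})^3$. Divide the couplings at a distance $r_c\ge a$. With $C$ denoting absolute constants, the near part has norm at most

$$
\Gamma_{\rm near}\le CJ_0\,[1+\ln(r_c/a)].
$$

The far part has local field scale $\omega_{\rm far}\le CJ_0(a/r_c)^{3/2}$. By the triangle inequality, its norm on vectors supported on $\nu$ sites is at most $\sqrt\nu\,\omega_{\rm far}$. Taking $r_c=a\nu^{1/3}$ proves Eq. (4) with $\Lambda_0,\Lambda_1\le CJ_0$. Hence Eq. (20) holds uniformly in the size and shape of the sample and in the field direction, although $\Gamma$ diverges with the sample size.

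To use Eq. (27) in this case, we discard the far part at a fixed $r_c$. On $V$, the raising part of the discarded generator has norm at most $\sqrt{n+1}\,\sqrt{2n}\,\sqrt n\,\omega_{\rm far}$ at size $n$, by the argument of Eqs. (15) and (16). The lowering part is minus its transpose. The discarded generator therefore sends $f$ to a function of norm at most $4\omega_{\rm far}\|n^2f\|$. By Duhamel's formula and the flight estimate, the FID changes by at most

$$
4\,\omega_{\rm far}\int_0^t\bar n(u)^2\,du=O(r_c^{-3/2}). \tag{28}
$$

Any prescribed accuracy is therefore reached with a number of collisions independent of $N$.

For families with $Z\to\infty$, take a periodic lattice with $J_{ij}=\varphi_{i-j}\hat J$, where $\hat J$ is symmetric with unit norm and $\varphi$ is even. Suppose that the Fourier transform of $\varphi$, averaged over the Brillouin zone, satisfies

$$
\overline{\hat\varphi^{\,2r}}\le(2\beta r\omega^2)^r,\qquad r=1,2,\dots \tag{29}
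$$

A unit vector on $\nu$ sites has $|\hat v|^2\le\nu$ and $\overline{|\hat v|^2}=1$. Jensen's inequality gives

$$
\|Jv\|^2\le\Big(\overline{\hat\varphi^{\,2r}|\hat v|^2}\Big)^{1/r}\le2\beta r\omega^2\nu^{1/r}.
$$

Choosing $r=1+\lfloor\ln\nu\rfloor$ proves Eq. (4), and hence Eq. (21), with $\kappa=\sqrt{2e\beta}$.

A sum of independent symmetric variables bounded by $a_\alpha$ has its $2r$th moment at most $(r\sum_\alpha a_\alpha^2)^r$, by comparison with Gaussian moments. This verifies Eq. (29) in two cases.

The first is the nearest-neighbor hypercubic lattice of any dimension, with even sides of length at least 4. There $\hat\varphi$ is a sum of $Z/2$ independent cosines of amplitude $2J_*$, and $\beta=1$. The second is an arbitrary profile $|\varphi_{\mathbf r}|$ in any dimension, with independent random signs for the pairs $\pm\mathbf r$. Equation (29) then holds on average with $\beta=1$. By Markov's inequality, for any $\beta>2$ it holds for all $r$ simultaneously with probability at least $1-1/(\beta-1)$.

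In summary, the FID of spins 1/2 obeys an exact reversible kinetic equation in classical spin phase space. One collision matches the same moments as Ref. [1], without a closure assumption and with a proved error of order $Z^{-2}$. Each further collision matches one more even moment and gains one more power of $1/Z$.

The results have three limitations. For smooth couplings of growing range, $\kappa$ grows with $Z$, and Eq. (21) does not establish the stated power. The bounds do not determine the asymptotic long-time tail. Finally, the constants in Eqs. (20) and (27) are too large to certify a useful numerical accuracy for CaF$_2$ at low $K$, and we have not tested Eq. (24) numerically.

---

[1] B. V. Fine, Phys. Rev. Lett. **79**, 4673 (1997); cond-mat/9707249.

[2] S. J. K. Jensen and O. Platz, Phys. Rev. B **7**, 31 (1973).

[3] A. A. Lundin and V. E. Zobov, J. Magn. Reson. **26**, 229 (1977).

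[4] T. A. Elsayed and B. V. Fine, Phys. Rev. B **91**, 094424 (2015).

[5] G. A. Starkov and B. V. Fine, Phys. Rev. B **98**, 214421 (2018).

[6] V. E. Zobov, Theor. Math. Phys. **77**, 1299 (1988); T. Gräßer *et al.*, arXiv:2107.07821.

[7] T. Gräßer, T. Hahn, and G. S. Uhrig, arXiv:2403.10465; T. Gräßer, M. Ernst, and G. S. Uhrig, arXiv:2612.39142.

[8] P. Navez, G. A. Starkov, and B. V. Fine, arXiv:1812.02155.

[9] O. Platz and R. G. Gordon, Phys. Rev. Lett. **30**, 264 (1973).

[10] D. S. Wild and Á. M. Alhambra, PRX Quantum **4**, 020340 (2023).

[11] J. H. Van Vleck, Phys. Rev. **74**, 1168 (1948); I. J. Lowe and R. E. Norberg, Phys. Rev. **107**, 46 (1957); A. Abragam, *Principles of Nuclear Magnetism* (Oxford, 1961).

[12] B. Koczor, R. Zeier, and S. J. Glaser, arXiv:1612.06777.

[13] A. Polkovnikov, Ann. Phys. **325**, 1790 (2010).

[14] D. E. Parker *et al.*, Phys. Rev. X **9**, 041017 (2019); C. Yin and A. Lucas, Phys. Rev. A **102**, 022402 (2020).

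[15] L. V. Ovsyannikov, Sov. Math. Dokl. **6**, 1025 (1965).

[16] A. Barvinok, *Combinatorics and Complexity of Partition Functions* (Springer, 2016).
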